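\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\cZ}{{\cal Z}}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large Fermions in a Staggered Magnetic Field on Random Manhattan Lattices:\\[2mm]
Exact Solution and Flux-Dependent Exponents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\centerline{\bf Abstract}
\vspace{3mm}

The determinant of fermions hopping through a staggered flux $\Phi=2\pi p/q$ is summed over all planar Manhattan lattices. The sum is expressed through theta functions for arbitrary mass and for a family of couplings of the flux to curvature. When the directed fermionic loops keep the fugacities $-e^{\pm i\Phi}$ on every lattice, the model has a critical line, which we find explicitly. The string susceptibility is $\gamma=-k/(k+2)$ on this line and $\gamma=-k$ on its dense side, where $k=q/p-2$. For small $p/q$ we prove that the critical point governs large lattices, so that the sum at area $n$ behaves as $g_c^{-n}n^{-3+2p/q}$, and we obtain the scaling function. For the other values $p/q<1/2$, $p/q\ne1/3$, the singularity is established on the analytic continuation of the sum.
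\end{titlepage}

\section{Introduction}

Several strongly coupled problems lead to fermions on a fluctuating surface. One is the sign factor in the string representation of the 3D Ising model \cite{KS}. Another is the network description of the Hall plateau transitions \cite{CC}, once the geometry of the network is allowed to be random \cite{GKNS}. In both cases the surface is a Manhattan lattice ($ML$), and one needs to know what the sum over lattices does to the critical behaviour.

The purpose of this article is to perform this sum exactly for the model of Sedrakyan \cite{S}. There, fermions of mass $m$ hop with amplitude $t$ along the arrows of the $ML$ through a staggered flux $\Phi=2\pi p/q$. Their determinant is a gas of directed loops with fugacities $-e^{\pm i\Phi}$. The critical lines of the flat lattice were found in \cite{S}. It was also argued there, from a free field representation, that the fully packed state is the twisted $N=2$ theory at level
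\begin{equation}\label{k}
k=q/p-2 ,
\end{equation}
and that the model is related to the $(p,q)$ minimal model coupled to gravity. The sum over surfaces was not carried out.

Later, Ambj\o rn and Sedrakyan \cite{AS} wrote vertex models on random $ML$ as matrix integrals, without solving them. The spin Hall network on random $ML$ was solved in \cite{MGB}; it is percolation, with $\gamma=-1/2$. The massive determinant without flux was summed over planar graphs in \cite{GKLM}; it flows from $c=-2$ to pure gravity. The six-vertex \cite{K6,ZJ,EZ,BE} and seven-vertex \cite{K7,JKL} models on random graphs are also solved. In them the phase of a loop comes from its turns, and the nontrivial continuum limits have $c=1$. None of these solutions covers loops with a complex fugacity fixed by their orientation, which is what the staggered flux produces.

Let $Z_n$ be the sum of the determinants over rooted $ML$ of area $n$, and let $\cZ(g)=\sum_n Z_ng^{n+2}$. We obtain three results.

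First, we find $\cZ(g)$ exactly, as a function of the mass, the flux and the coupling of the flux to curvature.

Second, for fixed fugacities and $0<p/q<1/2$, $p/q\neq1/3$, we find a critical line $m/t=\mu_c(\Phi)$. At a small distance $\delta=\mu_c-m/t$ from it the leading behaviour is given parametrically by
\begin{equation}\label{main}
g_*-g\simeq a\,\sigma^{q}+b\,\delta\,\sigma^{p},\qquad
\cZ'_{\rm sing}\simeq-C\,\sigma^{q-2p},
\end{equation}
with positive $a,b,C$. The string susceptibility, defined by $\cZ'_{\rm sing}\sim(g_*-g)^{-\gamma}$, is therefore $-k/(k+2)$ at $\delta=0$ and $-k$ at $\delta>0$. So the level (\ref{k}) does control the model on random surfaces, although not at full packing. We do not derive $N=2$ supersymmetry.

Third, there is $\Phi_0>0$ such that for $0<\Phi<\Phi_0$ one has on the critical line
\begin{equation}\label{mainZ}
Z_n\sim{\rm const}\cdot g_c^{-n}\,n^{-3+2p/q},
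\end{equation}
and we compute the scaling function around the line. We have no numerical value for $\Phi_0$. For larger flux we prove (\ref{main}) for the analytic continuation of $\cZ$ in $g$, $m/t$ and $\Phi$. We do not prove that this singularity is then the nearest to the origin.

In Section 2 we define the model and rewrite the determinant as a fully packed gas of loops of two colours. Filling the empty sites with loops of weight one is an idea familiar from \cite{BN}, and our identity is a relative of the percolation mapping of \cite{GLR}. Section 3 derives the loop equations by the nested loop method of Borot, Bouttier and Guitter \cite{BBG}. Section 4 solves them by quasi-periodic functions on a torus, extending the approach of Kostov \cite{K6} and its rigorous version \cite{EZ}. Section 5 treats the continuum limit. The uniform estimates at small flux are in the Appendix.

\section{Description of the Model}

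A planar $ML$ is a decomposition of the sphere into plaquettes, with an arrow on every link, such that each site is surrounded by plaquettes of types $A_+,B,A_-,B$. The arrows run counterclockwise around $A_+$ and clockwise around $A_-$, and these plaquettes may have any number of sides. A $B$-plaquette is a quadrangle with two entry and two exit sites. Two opposite links of it border $A_+$ plaquettes and are called $+$ links. The other two are $-$ links.

Such lattices correspond one to one to planar maps, whose vertices, edges, faces and corners are the $A_-$, the $B$, the $A_+$ and the sites. The area $n$ is the number of $B$-plaquettes, so there are $n+2$ $A$-plaquettes. One site is marked and called the root.

The fermionic action has the matrix $H=m-tU$, where $U_{ij}$ is the sum of the $U(1)$ phases of the links from $i$ to $j$. The flux is
\begin{equation}\label{flux}
-\Phi\ \hbox{ in each }B,\qquad
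\Psi+\frac{\ell}{4}(\Phi-\Psi)\ \hbox{ in an $A$-plaquette with $\ell$ sides}.
\end{equation}
The total, $2\Psi$, is compensated in the $A_+$ plaquette at the root. On the flat lattice $\Psi$ drops out, so it is a coupling to curvature. The value $\Psi=0$ is the rule proposed in Section 5 of \cite{S}. The value $\Psi=\Phi$ keeps the loop fugacities of \cite{S} on every lattice. We take $|\Phi|<2\pi$, $0\le\Psi<\pi$ and define
\begin{equation}
Z_n=\sum_{\text{rooted $ML$ of area }n}{\det}'(H/m),\qquad Z_0=1 ,
\end{equation}
where the prime removes the row and the column of the root.

Every site is an entry of one $B$-plaquette and an exit of one. Hence $U$ consists, up to permutations of rows and columns, of $2\times2$ blocks whose determinants have modulus $2|\sin(\Phi/2)|$. At $m=0$ and $\Phi\ne0$ the determinant of $H$ is thus a product of local factors, and the propagator connects only neighbouring sites. We therefore look for critical behaviour at finite $m/t$.

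Let us introduce
\begin{gather}
\e=\frac{\Psi}{4\pi},\qquad r=e^{i\pi\e},\qquad \rho=r^2,\qquad \eta=r^4,\nonumber\\
\lambda=\frac{2t}{m}\cos\frac\Phi4,\qquad
\alpha_\pm=\frac{e^{\pm i\Phi/4}}{2\cos(\Phi/4)},\qquad
t_\pm=\lambda\alpha_\pm r^{\mp1}.
\end{gather}
Note that $\alpha_++\alpha_-=1$.

A {\it covering} is a choice, in each $B$-plaquette, of the state $+$ (its two $+$ links) or the state $-$. The chosen links form loops through all sites. In a plaquette in the state $\pm$ we draw a $\pm$ {\it diagonal}, which passes between the chosen links and joins the centres of two $A_\mp$ plaquettes. The interior of a loop is its side not containing the root. A loop is counterclockwise exactly when the $+$ diagonals along it lie outside.

Any directed loop can be completed to a covering. The other loops of the covering cut its interior into pieces which retract onto clusters of diagonals. Counting the Euler characteristic, we see that the interior contains one more $A$-plaquette than $B$-plaquettes.

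Now split the field (\ref{flux}) into the phases $e^{\pm i(\Phi-\Psi)/4}$ on the $\pm$ links and a field with flux $\Psi$ in $A$ and $-\Psi$ in $B$. The cycle expansion of the determinant gives
\begin{equation}\label{gas}
{\det}'(H/m)=\sum(-\eta)^{N_+-N_-}\,t_+^{L_+}t_-^{L_-}.
\end{equation}
The sum is over families of disjoint loops avoiding the root, with $N_+$ counterclockwise loops, $N_-$ clockwise loops and $L_\pm$ links of type $\pm$.

We claim that
\begin{equation}\label{two}
{\det}'(H/m)=\sum_{\rm coverings}\alpha_+^{n_+}\alpha_-^{n_-}
\prod_{\rm loops}\Big[1-\eta^{\pm1}(\lambda/r)^{L_+}(\lambda r)^{L_-}\Big].
\end{equation}
Here $n_\pm$ counts the plaquettes in the state $\pm$. The product omits the loop through the root, and in each factor $L_\pm$ and the orientation sign refer to that loop.

To prove (\ref{two}), expand the product. Call a loop a ghost if the term $1$ is chosen, and real otherwise. Fix the set of sites on real loops and compare with (\ref{gas}) plaquette by plaquette. A $B$-plaquette without real links contributes $\alpha_++\alpha_-=1$. One with a single real link contributes $t_\pm$.

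A plaquette with two real links can be in either state. Changing the state from $-$ to $+$ changes the parity of the number of loops, and changes their total phase by the flux $\Psi$. So the product of fugacities is multiplied by $-\eta$. The sum over the two states is then proportional to
\[
-\eta\,\alpha_+\lambda^2r^{-2}+\alpha_-\lambda^2r^2=\rho\lambda^2(\alpha_--\alpha_+)
\]
in (\ref{two}), and to $-\eta t_+^2+t_-^2=\rho\lambda^2(\alpha_-^2-\alpha_+^2)$ in (\ref{gas}). These are equal, which proves the claim.

\section{The Loop Equations on Random Lattices}

Join the centres of the $A_+$ and $A_-$ plaquettes through each site. Together with the diagonals, these segments triangulate the sphere. Each triangle has one diagonal as a side and is crossed by one link of the same sign.

Let $W_\pm^{(l)}$ be the sum over such triangulations of a disc whose rooted boundary consists of $l$ diagonals of type $\pm$. The weights are $g$ per vertex, $\alpha_\pm$ per diagonal, and the bracket in (\ref{two}) per loop. Thus $W^{(0)}_\pm=g$ and $W_\pm^{(l)}=O(g^{1+l/2})$. Put $W_\pm(x)=\sum_lW_\pm^{(l)}x^{-l-1}$.

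The cluster of diagonals attached to the boundary is a planar map. Each inner face of degree $j$ is lined by a loop, which crosses $j$ triangles facing outwards and $l$ facing inwards. The loop encloses a disc of the opposite type. The weight of the face is therefore
\begin{equation}\label{f}
f^\pm_j=\sum_{l\ge0}\binom{j+l-1}{l}W_\mp^{(l)}
\Big[1-\eta^{\pm1}(\lambda r^{\mp1})^j(\lambda r^{\pm1})^l\Big].
\end{equation}
Removing the root edge gives Tutte's equation
\begin{equation}\label{tutte}
\frac{W_\pm^{(l+1)}}{\alpha_\pm}=\sum_{i+j=l-1}W_\pm^{(i)}W_\pm^{(j)}
+\sum_{j\ge1}f_j^\pm W_\pm^{(l+j-1)} .
\end{equation}
Equivalently, $W_\pm^2-V_\pm'W_\pm$ contains no negative powers of $x$, where
\begin{equation}\label{V}
V'_\pm(x)=\frac{x}{\alpha_\pm}-W_\mp(1-x)
+\rho^{\pm1}W_\mp\Big(\frac{r^{\mp1}}{\lambda}-\rho^{\mp1}x\Big).
\end{equation}
The right side of (\ref{tutte}) is quadratic in the $W$'s. By induction on the order in $g$, there is only one solution in power series divisible by $g$, with orders tending to infinity with $l$, and with $W^{(0)}_\pm=g$.

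Cutting the sphere along the ghost loop through the root gives
\begin{equation}\label{cut}
\cZ=\sum_{j,l}\binom{j+l}{l}W_+^{(j)}W_-^{(l)} .
\end{equation}
Write $M_\pm=W^{(1)}_\pm$. At $l=0$, equation (\ref{tutte}) reads $M_\pm/\alpha_\pm=\cZ-\lambda r^{\pm3}{\cal O}$. Here ${\cal O}$ is the sum (\ref{cut}) with an extra factor $(\lambda/r)^j(\lambda r)^l$. Hence
\begin{equation}\label{ZM}
(1-r^6)\,\cZ=M_+/\alpha_+-r^6M_-/\alpha_- .
\end{equation}

One case is immediate. Take $\Psi=0$ and $m/t=2\cos(\Phi/4)$, which is the upper critical line of the flat model. Then all $f^\pm_j$ vanish, and (\ref{cut}) gives a weighted form of Mullin's formula \cite{M}:
\[
Z_n=\frac4{\pi^2}\int_{-1}^1\!\!\int_{-1}^1
\big(2\sqrt{\alpha_+}\,\xi_1+2\sqrt{\alpha_-}\,\xi_2\big)^{2n}
\sqrt{(1-\xi_1^2)(1-\xi_2^2)}\;d\xi_1d\xi_2 .
\]
The corners $\xi_1=\xi_2=\pm1$ dominate and give $n^{-3}$ times an exponential. So with the rule $\Psi=0$ one has $\gamma=-1$ on this line for every flux. The dependence on the flux found in Section 5 comes from $\Psi$.

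\section{Exact Solution in the External Magnetic Field}

Define
\begin{equation}
c_1=\frac1{2\alpha_+}-\frac1{2\alpha_-},\quad
c_2=\frac1{2\alpha_+}+\frac1{2\alpha_-},\quad
d=\frac{c_2/\lambda-c_1r}{r+r^{-1}},\quad
x_*=\frac{r/\lambda-\rho}{1-\rho},
\end{equation}
and combine the resolvents into
\begin{equation}\label{Yab}
\begin{split}
Y_a(x)&=W_+(x)+W_-(1-x)-c_1x-d,\\
Y_b(x)&=W_+(x)-\rho\,W_-\big((r/\lambda-x)/\rho\big)-c_2x+d .
\end{split}
\end{equation}
The constants are chosen so that
\begin{equation}\label{sum}
\begin{split}
Y_a(x)+Y_b(x)&=2W_+(x)-V_+'(x),\\
Y_a(1-y)-\rho^{-1}Y_b(r/\lambda-\rho y)&=2W_-(y)-V_-'(y).
\end{split}
\end{equation}

Let $\theta_1$ be the Jacobi function with nome $\kappa=e^{-T}$, and set
\begin{equation}
h_\nu(z)=e^{2i\nu z}\,\frac{\theta_1'(0)\,\theta_1(z+i\nu T)}{\theta_1(z)\,\theta_1(i\nu T)} .
\end{equation}
This function has period $iT$, is multiplied by $e^{2\pi i\nu}$ under $z\to z+\pi$, and has one simple pole per cell, at $z=0$, with residue $1$. For non-integer real $\nu$ these properties determine it.

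The solution of the model is the curve
\begin{equation}\label{curve}
\begin{split}
x(z)&=x_*+R_1h_\e(z+w)+R_2h_\e(z),\\
Y(z)&=-c_1R_1h_{\e+1/2}(z+w)+c_2R_2h_{\e+1/2}(z),
\end{split}
\end{equation}
with $Y=Y_a(x)$ around $z=-w$ and $Y=-Y_b(x)$ around $z=0$. The four parameters $R_1,R_2,w,T$ are fixed by
\begin{equation}\label{cond}
\begin{aligned}
Y+c_1x+d&=O(x^{-2}) &&\hbox{at }z=-w,\\
Y-c_2x+d&=-(1+\eta)\,g/x+O(x^{-2}) &&\hbox{at }z=0 .
\end{aligned}
\end{equation}
By (\ref{Yab}), the coefficients of $x^{-2}$ in these two lines are
\begin{equation}\label{next}
M_++M_--g\qquad\hbox{and}\qquad-(M_+-r^6M_-+gr^5/\lambda).
\end{equation}
With (\ref{ZM}) they give $\cZ$. At $r^6=\pm1$ the result is read as a limit, since $Z_n$ is a polynomial in $\lambda,\alpha_\pm,r^{\pm1}$.

We prove this in two steps. The first is that (\ref{cond}) has a solution holomorphic at $g=0$. Put
\begin{gather*}
Q_+=e^{-2\pi w/T},\quad Q_-=e^{-2\pi(\pi-w)/T},\quad Q=Q_+Q_-,\quad P_i=2\pi R_i/T,\\
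\zeta_1=e^{-2\pi(z+w)/T},\quad \zeta_2=e^{2\pi z/T},\quad \zeta_1\zeta_2=Q_+ .
\end{gather*}
Between the two poles the Fourier series of $x$ is
\begin{gather}
x=x_0+\sum_{j\ge1}\left[\frac{P_1+\rho^{-1}Q_-^jP_2}{1-\rho^{-1}Q^j}\,\zeta_1^j
-\frac{P_2+\rho Q_-^jP_1}{1-\rho Q^j}\,\zeta_2^j\right],\label{ser}\\
(1-\rho)x_0=r/\lambda-\rho-\rho P_1-P_2 .\label{x0}
\end{gather}
The series of $Y$ follows by replacing $(\rho,P_1,P_2)$ with $(-\rho,-c_1P_1,c_2P_2)$. Its constant term is $Y_0=-(\rho c_1P_1+c_2P_2)/(1+\rho)$.

Regard $x_0,P_1,P_2,Q_\pm$ as the unknowns and (\ref{x0}) as a fifth equation. The system is then regular at $\rho=1$ as well. At $Q_\pm=0$ the left sides of (\ref{cond}) are the constants $Y_0+c_1x_0+d$ and $Y_0-c_2x_0+d$. Their vanishing and (\ref{x0}) form a nondegenerate linear system, with the solution $x_0=0$, $P_1=-1$, $P_2=r/\lambda$. To first order in $Q_\pm$ the two conditions on the terms $1/x$ are
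\[
\frac{Q_+}{t_+}-\frac{Q_-}{t_-}=0,\qquad \frac{Q_+}{t_+}+\eta\,\frac{Q_-}{t_-}=(1+\eta)g .
\]
Since $\eta\neq-1$, the implicit function theorem gives a holomorphic solution with $Q_\pm=t_\pm g+O(g^2)$. It does so uniformly for parameters in compact sets.

The second step is to check the loop equations. For small $g$, $x$ is close to a M\"obius function of $\zeta_1$ on the sheet containing $z=-w$, and of $\zeta_2$ on the sheet containing $z=0$. The sheets are joined by two necks. In the first, $x=x_0+P_1\zeta_1-P_2\zeta_2+\dots$ is a double cover of a fixed disc around $x=0$, with branch points at distance $O(|g|^{1/2})$ from the centre. The second lies between $z=-\pi$ and $z=-w$, and there the same is true of $y=1-x$.

Define $Y_a=Y$ on the first sheet and $Y_b=-Y$ on the second. By (\ref{cond}), $Y_a+c_1x+d$ vanishes at infinity, and it is holomorphic outside small discs around $0$ and $1$. Splitting it into two Cauchy integrals defines $W_+$ and $W_-$ through the first line of (\ref{Yab}). The second line defines in the same way two functions $\widetilde W_\pm$.

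A symmetric function of the two values of $Y$ over a neck is holomorphic in the disc. In the first neck these values are $Y_a(x)$ and $-Y_b(x)$. In the second they are $Y_a(1-y)$ and $\rho^{-1}Y_b(r/\lambda-\rho y)$, because
\[
x(z+\pi)=\rho x(z)+r/\lambda-\rho,\qquad Y(z+\pi)=-\rho Y(z).
\]
Holomorphy of the two sums gives $\widetilde W_\pm=W_\pm$. By (\ref{sum}), the two products equal $-(W_\pm^2-V'_\pm W_\pm)$ up to holomorphic terms. Their holomorphy is therefore exactly (\ref{tutte}).

The terms $1/x$ in (\ref{cond}) give $W_\pm^{(0)}=g$. The coefficients $W^{(l)}_\pm$ are holomorphic in $g$ and vanish at $g=0$. They are $O(|g|^{(l+1)/2})$, since $Y$ is bounded in the necks. By the uniqueness in Section 3 they are the required generating functions, and the proof is complete.

Every solution of (\ref{cond}) obeys a string equation of the dispersionless type \cite{Kr}:
\begin{equation}\label{string}
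\Omega\equiv\partial_gY\,\partial_zx-\partial_gx\,\partial_zY=(1+\eta)\,h_{2\e+1/2}(z).
\end{equation}
Indeed, $\Omega$ has period $iT$, because the terms with $\partial_gT$ cancel, and it has the multiplier $-\rho^2$. It equals $\partial_zx$ times the $g$-derivative of $Y$ at fixed $x$. By (\ref{cond}) it is regular at $-w$ and has a simple pole at $0$ with residue $1+\eta$. Taking residues of $x\Omega$ in (\ref{next}), we get
\begin{equation}\label{dM}
\partial_g(M_++M_-)=1-R_1\Omega(-w),\qquad
\partial_g(M_+-r^6M_-)=\mathop{\rm Res}_{z=0}x\Omega-\frac{r^5}{\lambda}.
\end{equation}

\section{Continuum Limit of the Model}

From now on $\Psi=\Phi$, so that $2\e=p/q$ and $0<\e<1/4$. Rationality of $p/q$ plays no role in the proofs. Put $\varphi=\pi\e$, $\tau=\tan\varphi$ and $\mu=m/t$. Then $c_2=2\cos^2\varphi$ and $c_1=-i\tau c_2$.

The continuum limit is $\kappa\to0$. For $0<\nu<1$ we have
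\begin{equation}\label{dual}
h_\nu(z)=\frac{e^{i(2\nu-1)z}}{\sin z}
-2i\!\!\sum_{j=\nu,\nu+1,\dots}\!\frac{\kappa^{2j}e^{2ijz}}{1-\kappa^{2j}}
+2i\!\!\sum_{j=1-\nu,2-\nu,\dots}\!\frac{\kappa^{2j}e^{-2ijz}}{1-\kappa^{2j}} .
\end{equation}
Introduce
\begin{equation}
s=\kappa^{2\e},\qquad v=\kappa^{1-2\e},\qquad u=v/s=\kappa^{1-4\e}.
\end{equation}
The functions (\ref{curve}) are holomorphic in $(s,v)$, which we may treat as independent variables. Three of the conditions (\ref{cond}) determine $R_1,R_2,w$, and the fourth gives $g$.

In the strip just above the poles, $x-x_*=\sum X_je^{2ijz}$ and $Y=\sum Y_le^{2ilz}$, where $j\in\e+\mathbb Z$, $l\in\e+\frac12+\mathbb Z$ and
\begin{equation}\label{modes}
X_j=-2i\,\frac{R_1e^{2ijw}+R_2}{1-\kappa^{2j}},\qquad
Y_l=-2i\,\frac{c_2R_2-c_1R_1e^{2ilw}}{1-\kappa^{2l}} .
\end{equation}

\paragraph{The critical line.}
Set $v=0$ and $X_\e=0$. Then $s$ drops out and
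\begin{equation}\label{trig}
x-x_*=\frac{R_2\sin w\;e^{2i\e z}}{\sin z\,\sin(z+w)},\qquad
Y=R_2e^{2i\e z}\Big[\frac{c_1}{\sin(z+w)}+\frac{c_2}{\sin z}\Big].
\end{equation}
Write $w=\pi/2+i\chi$ and $R_2=rR$. The absence of the term $1/x$ at $z=-w$ becomes
\begin{equation}\label{chi}
\tau\cosh\chi=2(1-\tau\sinh\chi)(2\e-\tanh\chi).
\end{equation}
On the interval $0\le\tanh\chi\le2\e$ the left side increases from $\tau$, and the right side decreases from $4\e>\tau$ to zero. So there is one root there, and it is simple. It satisfies $\tanh\chi\le2\e-\tau/2$, whence $0<\chi<0.11$.

The constant terms in (\ref{cond}) give two linear equations for $R$ and $\mu$:
\begin{equation}\label{lin}
R\,e^{2\e\chi}\,\frac{1-\tau\sinh\chi}{\cosh\chi}=\frac{\mu-1}{2\cos^2\varphi},\qquad
R\,\frac{\tau+\sinh\chi}{\cosh\chi}=\frac{2-\mu}{4\sin\varphi\cos^2\varphi}.
\end{equation}
They are nondegenerate and give $R>0$. Together with the last condition they determine the critical line:
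\begin{align}
\mu_c&=1+\left[1+2e^{-2\e\chi}\sin\varphi\;\frac{\tau+\sinh\chi}{1-\tau\sinh\chi}\right]^{-1},\label{muc}\\
g_c&=\frac{R^2\cos^2\varphi}{2\cos2\varphi}
\left[1-\frac{2(\tau+\sinh\chi)(2\e+\tanh\chi)}{\cosh\chi}\right].\label{gc}
\end{align}

Both ends of this line can be checked. As $\Phi\to0$ we get $\mu_c=2$ and $g_c=1/8$, in agreement with Mullin's formula. As $\Phi\to\pi$ we get $\mu_c=\sqrt2$ and $g_c=(3-2\sqrt2)/\pi$. At that point (\ref{gas}) is the six-vertex model with weights $g,\ g/\sqrt2,\ g/\sqrt2$. Its known critical coupling \cite{K6,ZJ} is $g/\sqrt2=\sin\frac\pi8\big/(4\pi\cos^3\frac\pi8)$, which is the same value.

For later use, at the critical solution
\begin{gather}
X_{1+\e}=-2iR_2(1+e^{-2\chi}),\qquad Y_{1/2+\e}=-2ic_2R_2(1+\tau e^{-\chi}),\nonumber\\
D\equiv Y_{\e-1/2}/v=2ic_2R_2(1-\tau e^{\chi}).\label{vals}
\end{gather}
None of these vanishes. Indeed, $\tau=e^{-\chi}$ in (\ref{chi}) would give $\tanh\chi=2\e-\frac12<0$.

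\paragraph{The vicinity of the critical line.}
Consider a first order variation of the critical solution at $s=v=0$ which preserves the three conditions. If $X_\e$ does not vary, the variation is trivial, even when $\mu$ is allowed to vary. This is because (\ref{chi}) and (\ref{lin}) are nondegenerate.

Now let $X_\e$ be free and $\mu$ fixed, and denote the variation by a dot. The function $\dot Y\partial_zx-\dot x\,\partial_zY$ has at most a simple pole at $z=0$ in each period. It is $O(e^{i(4\e+1)z})$ as ${\rm Im}\,z\to+\infty$ and $O(e^{i(4\e-3)z})$ as ${\rm Im}\,z\to-\infty$. After multiplication by $e^{-4i\e z}\sin z$, Liouville's theorem shows that it vanishes. Its leading coefficient at $+i\infty$ is a nonzero multiple of $Y_{1/2+\e}\dot X_\e$. So $\dot X_\e=0$, and the variation is again trivial.

The implicit function theorem therefore applies. With $\delta=\mu_c-\mu$, the parameters $R_1,R_2,w$ and $g$ are holomorphic in $(s,v,\delta)$ near the origin. They do not depend on $s$ when $v=\delta=0$. In particular
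\begin{equation}\label{beta}
X_\e=\beta_1\delta+\beta_2v+\dots,
\end{equation}
and $\beta_1\ne0$ by the first of the two observations above. The equations are invariant under the reflection $z\to-\bar z$, so $R_1,R_2/r,\chi$ and $g$ are real for real $s,v,\delta$.

Let $\vartheta=\kappa\,d/d\kappa$ at fixed $\delta$. The Fourier components of (\ref{string}) are
\begin{equation}\label{star}
\sum_{j+l=N}\big(l\,Y_l\,\vartheta X_j-j\,X_j\,\vartheta Y_l\big)=\frac{(1+\eta)\,\vartheta g}{1-\kappa^{2N}} .
\end{equation}
By (\ref{modes}), the terms with $j<0$ or $l<\e-\frac12$ are $O(sv^2)$. For $N=2\e-\frac12$ we obtain
\begin{equation}\label{dg}
(1+\eta)\,\vartheta g=(1-u)\Big[(\tfrac12-\e)\,D\,\vartheta(sX_\e)+\e sX_\e\,\vartheta D+O(s^2v)\Big].
\end{equation}
At $\delta=0$ this is $O(sv)$. The terms of order $v$ in the component $N=2\e+\frac12$ then give
\[
(\tfrac12+\e)\,Y_{1/2+\e}\,\beta_2=(1+\e)\,X_{1+\e}\,D .
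\]

Let $g_*(\delta)$ be the value of $g$ at $s=v=0$, so that $g_*(0)=g_c$. Integrating (\ref{dg}), we find
\begin{equation}\label{eos}
g_*-g=a\,\kappa\,(1+o(1))+b\,\delta\,\kappa^{2\e}(1+o(1))
\end{equation}
as $\kappa,\delta\to0$ with $\arg\kappa$ bounded. The expansion may be differentiated. By (\ref{vals}),
\begin{equation}
a=\frac{4(1-2\e)(1+\e)R^2\cos^2\varphi\,(1+e^{-2\chi})(1-\tau e^\chi)^2}
{(1+2\e)\cos2\varphi\,(1+\tau e^{-\chi})}>0 .
\end{equation}
The constant $b=-(\frac12-\e)D\beta_1/(1+\eta)$ is real, nonzero and continuous in $\e$. It is positive for small $\e$ by (\ref{first}) below, and hence for all $\e$.

It remains to find $\cZ'$. In the expansion (\ref{dual}) of $h_{2\e+1/2}$ all terms are holomorphic in $(s,v)$ except one, namely $2i\,e^{i(4\e-1)z}\,u/(1-u)$. For $\e\ne1/6$, equations (\ref{ZM}) and (\ref{dM}) therefore give
\begin{equation}\label{Zp}
\cZ'=F(s,v,\delta)-C(s,v,\delta)\,\frac{u}{1-u},
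\end{equation}
with holomorphic $F$ and $C$, and with $F(s,0,0)$ constant.

At the critical solution the exceptional term contributes $ir^{-3}e^{(6\e-1)\chi}S$ and $S$ to the two expressions (\ref{dM}), where $S=2i(1+\eta)R_2u/(1-u)$. Solving for $M_\pm$ gives the amplitude
\begin{equation}\label{C}
C\equiv C(0,0,0)=\frac{4R\cos\varphi\cos2\varphi}{\sin3\varphi}\cdot
\frac{\cos4\varphi+e^{(6\e-1)\chi}\sin\varphi}{\cos3\varphi}.
\end{equation}
It is positive. Indeed, the last fraction equals
\[
\frac{\cos(5\varphi/2-\pi/4)}{\sin(3\varphi/2+\pi/4)}
+\frac{(e^{(6\e-1)\chi}-1)\sin\varphi}{\cos3\varphi}.
\]
The first term exceeds $\cos(3\pi/8)>0.38$. Since $|\cos3\varphi|\ge|1-6\e|$, the second has modulus below $\chi e^\chi<0.13$.

With $\sigma=\kappa^{1/q}$, equations (\ref{eos}) and (\ref{Zp}) are the result (\ref{main}). The local solution depends analytically on $\e\in(0,1/4)$. The Appendix shows that for small $\e$ it is the solution which starts from $g=0$. So for every $\e$ it is an analytic continuation of $\cZ$.

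Decreasing $\kappa$ along the positive axis, we meet three kinds of behaviour.

For $\delta=0$ we have $\kappa\simeq(g_c-g)/a$. The variation of $F$ is $O(v)=o(u)$. Hence
\begin{equation}
\gamma=-(1-4\e)=-\frac{k}{k+2}.
\end{equation}

For small $\delta>0$ (the dense side), $g$ increases up to $g_*$. The variable $s\simeq(g_*-g)/(b\delta)$ is holomorphic in $g$ up to corrections of order $v=s^{k+1}$. Since $u=s^k$, we get
\begin{equation}
\gamma=-k
\end{equation}
for non-integer $k$. For integer $k$, that is $p=1$, both $u$ and $v$ are powers of $s$, and $\cZ$ is regular at $g_*$. We do not claim that $g_*$ controls $Z_n$ on this side. Equation (\ref{eos}) also has two complex critical points, and for $p/q<1/3$ they lie nearer to the origin.

For small $\delta<0$ (the massive side), $g$ has a nondegenerate maximum at $a\kappa^{1-2\e}\simeq2\e b|\delta|$. There $d\cZ'/d\kappa\ne0$, so $\gamma=-1/2$, as in pure gravity.

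\paragraph{Large lattices.}
Let $0<\Phi<\Phi_0$, and let $n\to\infty$ with
\[
y=b\,\delta\,n^{1-2\e}\,g_c^{2\e-1}a^{-2\e}
\]
fixed. Then
\begin{equation}\label{scal}
Z_n=(1-4\e)\,C\Big(\frac{g_c}{a}\Big)^{1-4\e}g_*^{-n-1}\,n^{4\e-3}
\left[\sum_{j\ge0}\frac{y^j}{j!\;\Gamma\big((2-j)p/q\big)}+o(1)\right].
\end{equation}
At $y=0$ the sum equals $1/\Gamma(2p/q)\neq0$, and we obtain (\ref{mainZ}).

The proof is the contour argument of singularity analysis \cite{FO}. We have $(n+2)Z_n=\frac1{2\pi i}\oint\cZ'g^{-n-2}dg$, and we may subtract the constant $F(0,0,\delta)$ from $\cZ'$. By the Appendix, the contour can be taken as follows. Near $g_*$ it is the image of an arc $|\kappa|=L/n$, with $L$ a large constant, and of the rays $\arg\kappa=\pm3\pi/5$. It is closed by a circle of fixed radius greater than $g_*$, whose contribution is exponentially smaller.

On the arc and the rays $|g/g_*|^{-n}=O(e^{-{\rm const}\cdot n|\kappa|})$. There the subtracted function is $O(u)$, and it equals $-Cu(1+o(1))$ for small $\kappa$. Put $\kappa=g_*\xi/(an)$. By (\ref{eos}), $(g/g_*)^{-n}\to\exp(\xi+y\xi^{2\e})$. Dominated convergence and one integration by parts give the prefactor in (\ref{scal}) times
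\[
\frac1{2\pi i}\int\xi^{-4\e}\,e^{\xi+y\xi^{2\e}}\,d\xi
\]
along a Hankel contour. Expanding in $y$ gives the series in (\ref{scal}).

\section{Appendix}

We show that for small $\e>0$ and bounded $y$ the function $\cZ$ is holomorphic in
\begin{equation}\label{dom}
|g|<1/4,\qquad|\arg(g_*-g)|<2\pi/3,\qquad|g_*-g|>L'/n ,
\end{equation}
for a large constant $L'$ and all large $n$. We also show that near $g_*$ it is given by the solution of Section 5.

To make the equations regular at $\e=0$, put $1/\lambda=1+\e\omega$. Then $x_*=\frac12+\frac{i\omega}{2\pi}+O(\e)$, and by (\ref{muc}) the critical line has $\omega=O(\e)$. Treat $X_\e$ as a fourth unknown, subject to
\begin{equation}\label{extra}
(1-s)X_\e=-2i(R_1e^{2i\e w}+R_2).
\end{equation}
The only term of $x$ that was singular at $s=1$ now reads $sX_\e e^{2i\e z}$.

At $\e=0$ we have $c_1=0$, $c_2=2$, $d=1$ and $Y=2R_2h_{1/2}(z)$. The system is then triangular. The equation $h_{1/2}'(-w)=0$ fixes $w$, and $2R_2h_{1/2}(-w)=-1$ fixes $R_2$. The remaining two equations are linear in $R_1$ and $X_\e$.

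\paragraph{Away from the critical point.}
Take $\e=\omega=0$ and fixed $\kappa$, so that $s=1$. Let $\mathsf k$ be the modulus with nome $\kappa$, let $K$ be its quarter period, and put $\zeta=2Kz/\pi$. The solution is $w=\pi/2$ and $R_2=-R_1=\pi/(4K)$, that is,
\[
Y={\rm ns}\,\zeta,\qquad 2\,dx/d\zeta={\rm dc}^2\zeta-{\rm ns}^2\zeta .
\]
The last condition in (\ref{cond}) gives $g=(1-\mathsf k^2)/8$.

The Jacobian of the triangular system is nonzero, because ${\rm ns}''(K)=1-\mathsf k^2\neq0$. Also $dg/dT\ne0$. Near $g=0$ the uniform solution of Section 4 applies, and it reduces to this one at $\e=\omega=0$. Continuing along rays from the origin, we conclude that $\cZ$ is holomorphic on any given compact subset of $\mathbb C\setminus[1/8,\infty)$, provided $\e$ and $\omega$ are small enough.

\paragraph{Near the critical point.}
Let $|\kappa|\le\kappa_0$ and $|\arg\kappa|\le4\pi/5$. Then $v$ is small, and $s$ lies within $O(\e)$ of the segment $[0,1]$. At $\e=0$ we have, up to $O(v^2)$,
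\begin{align*}
x&=x_*+R_1\cot(z+w)+R_2\cot z+\tfrac12(1+s)X_\e,\\
Y&=2R_2\big(1/\sin z+2iv\,e^{-iz}-2is^2v\,e^{iz}\big).
\end{align*}
At $v=0$ the Jacobian is a nonzero multiple of $1+s$. Hence the solution is holomorphic in $(\e,s,v,\omega)$ in a neighbourhood of $\{0\}\times[0,1]\times\{0\}\times\{0\}$. By uniqueness, for small $s$ it is the solution of Section 5.

At $\e=0$, to first order in $v$ and $\omega$, the equations give
\begin{gather}
w=\frac\pi2-2iv(1-s^2),\quad R_2=\frac12-v(1+s^2),\quad
X_\e=4iv(1-s)-\frac{i\omega}{\pi(1+s)},\nonumber\\
g=\frac18-2sv-\frac{\omega}{4\pi}\,\frac{1-s}{1+s}.\label{first}
\end{gather}
Thus $a\to2$ and $4\pi\e b\to1$ as $\e\to0$.

On the critical line, $g=g_c$ at $v=0$ for all $s$. Moreover $\partial_vg=0$ at $s=v=0$, by (\ref{eos}). With (\ref{first}) this gives $\partial_vg|_{v=0}=-2s(1+O(\e))$. Therefore
\begin{equation}\label{unif}
g_c-g=2\kappa\,\big(1+O(\e)+O(|\kappa|^{1/2})\big)
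\end{equation}
uniformly in the sector.

At fixed $\e$, a nonzero $\delta$ changes $g_*-g$ by $O(\delta s)$. For $|\kappa|\ge L/n$ and bounded $y$ this is $O(L^{2\e-1}\kappa)$. So, for small $\kappa_0$ and $\e$ and for large $L$, the map $\log\kappa\mapsto\log(g_*-g)$ is uniformly close to a translation. By Rouch\'e's theorem it has a holomorphic inverse on the part of (\ref{dom}) where $|g_*-g|<\kappa_0$.

Finally, fix $\kappa_0$ first. Then take $\e$ so small that the result obtained away from the critical point covers the part of (\ref{dom}) where $|g_*-g|\ge\kappa_0/2$. On the overlap both solutions are close to the one at $\e=\omega=0$, so they coincide. This choice defines $\Phi_0$ and completes the proof.

\end{document}
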